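\documentclass[prd,aps,tightenlines,nofootinbib,preprint]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\Psibar}{\overline{\Psi}}
\newcommand{\CM}{{\cal M}}
\newcommand{\CP}{{\cal P}}
\newcommand{\Mpc}{{\rm Mpc}}

\begin{document}

\title{General smooth hybrid inflation in minimal supergravity:\\
running of either sign in a single stage\\ and the limit on small-scale power}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine which inflaton potentials smooth hybrid inflation can have in minimal supergravity when the superpotential $Sf(Z)$ is arbitrary. One differential inequality, exact at tree level, holds on every stable $D$-flat valley with any number of waterfall fields. Conversely, a potential that obeys it strictly is reproduced to any accuracy by one conjugate pair of fields and a polynomial $f$. At leading order in slow roll this tells which spectra can be produced, and with how many $e$-folds. The large negative running that previously allowed about 10 $e$-folds, and so required a second inflation, can be maintained over four $e$-folds of wave number in a single stage lasting up to 66 $e$-folds. Positive running is possible too: an explicit quartic $f$ gives $n_s=0.973$ and $dn_s/d\ln k=+0.006$ with 50 $e$-folds, close to the central values reported by ACT. On the other hand, after $L$ $e$-folds with $n_s\le1$, no such valley gives $n_s-1>0.53/L$, which limits its effect on early star formation.
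\end{abstract}

\maketitle

\section{Introduction}

Measurements of the cosmic microwave background now fix the spectral index of primordial fluctuations to a few parts in a thousand. The Atacama Cosmology Telescope (ACT), combined with Planck and baryon acoustic oscillation data, gives $n_s=0.9743\pm0.0034$. When the index is allowed to run, the same data give $\alpha_s\equiv dn_s/d\ln k=0.0062\pm0.0052$ \cite{ACT}. This is compatible with zero, but its sign is opposite to that of the first-year WMAP fit, $n_s=1.13$ and $\alpha_s=-0.055$ at $k_0=0.002\,\Mpc^{-1}$ \cite{Peiris}. Positive running has also been proposed to explain the massive early galaxies seen by JWST \cite{JWST}. It is therefore useful to know how much scale dependence a given mechanism of inflation can supply.

Smooth hybrid inflation \cite{LP} is attractive because the gauge symmetry is broken throughout, so that no topological defects form at its end. Yamaguchi and Yokoyama \cite{YY} studied it in minimal supergravity with
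\begin{equation}
W=S\left(-\mu^2+\frac{(\Psibar\Psi)^m}{M^{2(m-1)}}\right),\qquad m\ge2 .
\label{mono}
\end{equation}
They obtained the WMAP running, but with only about 10 $e$-folds for every $m$. They therefore added a stage of new inflation, which also enhances the fluctuations relevant to early star formation. Okada and Seto \cite{OS} recently pointed out that (\ref{mono}) fits the ACT value of $n_s$ when supergravity effects are small. In both analyses the running is negative.

Other spectra have been obtained with further ingredients. These include a preceding stage of standard hybrid inflation \cite{LV} and nonminimal K\"ahler potentials \cite{RSS,RZ}, the latter allowing positive running \cite{RZ}. Positive running has also been found in tribrid inflation \cite{tribrid}. A large negative running conflicts with long inflation unless it subsides \cite{EP}, which has been arranged in radiatively driven hybrid models \cite{BCE}. Lyth and Stewart \cite{LS} derived the family of power-law potentials generated by a moving waterfall field. Kallosh, Linde and Rube \cite{KLR} obtained arbitrary potentials from $W=Sf(\Phi)$, but there $S$ vanishes and $\Phi$ is the inflaton. To our knowledge, the possibilities for a general $f$ with $S$ as the inflaton have not been determined.

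In this paper we determine them for the minimal K\"ahler potential. We find that neither the shortage of $e$-folds nor the negative sign of the running belongs to the mechanism itself. Both come from the monomial in (\ref{mono}). The true restriction comes from the stability of the phase of the waterfall field. To derive it we adapt an idea from the study of sgoldstino masses \cite{GS,Covi,BRZ}, namely that stationarity fixes the sum of two particular squared masses. We then show that there is no further restriction, so that the resulting limits on the duration of inflation, on tensor modes and on small-scale power are optimal.

In Sec.~II we derive the exact condition on the potential and construct the superpotential from it. In Sec.~III we translate it into a condition on the spectrum. Section IV gives an explicit model with positive running, and Sec.~V contains our conclusions. We use units in which $M_G=2.4\times10^{18}$ GeV equals one.

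\section{General smooth hybrid inflation in supergravity}

We take the $R$-symmetric superpotential and minimal K\"ahler potential
\begin{equation}
W=Sf(Z_1,\dots,Z_n),\qquad K=|S|^2+|Z|^2,\qquad |Z|^2\equiv\sum_i|Z_i|^2,
\label{model}
\end{equation}
where $S$ is a singlet and $f$ is any gauge-invariant holomorphic function. With $\sigma=\sqrt2|S|$ and $D_if=f_i+Z_i^*f$, the full tree-level potential is
\begin{equation}
V=g\,(A+\tau B)+V_D,\qquad
A=e^{|Z|^2}|f|^2,\qquad B=\frac12e^{|Z|^2}\sum_i|D_if|^2,
\label{V}
\end{equation}
where
\begin{equation}
g=e^{\sigma^2/2}\left(1-\frac{\sigma^2}{2}+\frac{\sigma^4}{4}\right),\qquad
\tau=\frac{\sigma^2}{1-\sigma^2/2+\sigma^4/4},
\end{equation}
and $V_D$ is a sum of squares of $D^a=Z^\dagger T^aZ$. We consider $\sigma<\sqrt2$, where $\tau$ increases from 0 to 2.

By a valley we mean a differentiable curve $Z(\tau)$ on which $D^a=0$ and $V$ is stationary with respect to $Z$ at fixed $\sigma$. Let $\CM$ be the Hessian of $V/g$ with respect to the canonical real components of $Z$. The valley is called stable if $\CM\ge0$. The effective potential of the inflaton is
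\begin{equation}
V(\sigma)=g(\sigma)\,U(\tau),\qquad U\equiv(A+\tau B)\big|_{Z=Z(\tau)} .
\end{equation}
Stationarity implies
\begin{equation}
B=U',\qquad A=U-\tau U' .
\label{legendre}
\end{equation}
Differentiating the stationarity condition along the valley, where $\nabla V_D=0$, gives $\CM Z'=-\nabla B$. Hence
\begin{equation}
U''=\nabla B\cdot Z'=-\CM(Z',Z')\le0 .
\label{concave}
\end{equation}

Holomorphy strengthens this inequality. Consider a point of the valley with $\tau>0$ and $AB\neq0$. A shift of $Z$ changes $K$ by a K\"ahler transformation, which can be absorbed in $f$ without changing $A$ or $B$. We may thus place the point at the origin. After a unitary rotation and a rephasing, $f$ and $f_1$ are positive there and $f_j=0$ for $j\ge2$, so that $A=f^2$ and $B=f_1^2/2$. We write $Z_1=(\psi+i\chi)/\sqrt2$.

In the original coordinates the $Z_1$ direction is that of $(D_if)^*$. Gauge invariance gives $\sum_i(D_if)(T^aZ)_i=fD^a=0$, so $D^a$ is unchanged to first order along both $\psi$ and $\chi$. Therefore $V_D$ contributes to neither $\CM_{\psi\psi}$ nor $\CM_{\chi\chi}$.

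The stationarity conditions $\partial_j(A+\tau B)=0$ now read
\begin{equation}
f_{11}=-\left(1+\frac2\tau\right)f,\qquad f_{1j}=0\quad(j\ge2).
\end{equation}
They fix the sum of the two diagonal elements:
\begin{align}
\CM_{\psi\psi}+\CM_{\chi\chi}&=2\,\partial_1\partial_{\bar1}(A+\tau B)
=2U+2f_1^2+\tau\left(f_{11}^2+f^2+2f_1^2\right)=\frac{4E}{\tau},
\label{sum}\\
E&\equiv\left(1+\frac{3\tau}{2}\right)U+\frac{\tau^2}{2}A .\nonumber
\end{align}
We also have $\partial_\psi B=-\partial_\psi A/\tau=-2\sqrt{AB}/\tau$. The Cauchy--Schwarz inequality for the nonnegative form $\CM$, together with (\ref{concave}), gives
\begin{equation}
\frac{4AB}{\tau^2}=\left[(\CM Z')_\psi\right]^2\le-U''\,\CM_{\psi\psi}.
\label{CS}
\end{equation}
Since $\CM_{\chi\chi}\ge0$, Eq.~(\ref{sum}) implies $\CM_{\psi\psi}\le4E/\tau$. We conclude that \emph{every stable valley with $U>0$ satisfies}
\begin{equation}
-\tau U''\ \ge\ \frac{U'\,(U-\tau U')}{(1+3\tau/2)\,U+\tau^2(U-\tau U')/2}\,.
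\label{main}
\end{equation}
At points with $AB=0$ this is just (\ref{concave}). No expansion in the fields has been made.

We next show that (\ref{main}) is the only restriction. It suffices to use one conjugate pair of a U(1) gauge group with coupling $e$, and a function $f(X)$ of $X=\Psibar\Psi$ with real coefficients. Put $\Psi=\Psibar=(\psi+i\chi)/2$. The symmetries $\Psi\leftrightarrow\Psibar$ and $\chi\to-\chi$ make the line $\chi=0$ stationary in all other directions and forbid their mixing with $\psi$. Of the two modes odd under the exchange, one is eaten. The other has a squared mass of order $e^2\psi^2$ from $V_D$. As usual, we take the overall scale of $f$ small enough for this to dominate the $F$-term contribution.

On the line $\chi=0$, define $F(\psi)=e^{\psi^2/4}f(\psi^2/4)$. Then $A=F^2$ and $B=F_\psi^2$, and stationarity becomes $F_\psi(F+\tau F_{\psi\psi})=0$. The smooth valley is thus given exactly by
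\begin{equation}
\tau=-F/F_{\psi\psi}.
\label{valley}
\end{equation}
It runs along $\psi$, so (\ref{CS}) is an equality. Using (\ref{sum}) we find
\begin{align}
\CM_{\psi\psi}&=-\frac{4AB}{\tau^2U''}=2F_\psi^2+2\tau F_\psi F_{\psi\psi\psi},
\label{Mpsi}\\
\CM_{\chi\chi}&=\frac{4E}{\tau}+\frac{4AB}{\tau^2U''}
=2F_\psi^2+2\tau\left(2F_{\psi\psi}^2-F_\psi F_{\psi\psi\psi}\right)+6U+2\tau A .
\label{Mchi}
\end{align}

Now let $U$ be any smooth function on $[0,\tau_0]$, $\tau_0<2$, such that
\begin{equation}
U(0)=0,\qquad U'>0,\qquad U''<0,\qquad \text{(\ref{main}) is strict for }\tau>0 .
\label{hyp}
\end{equation}
The combination $U-\tau U'=-\int_0^\tau wU''(w)\,dw$ is $\tau^2$ times a smooth positive function. Hence
\begin{equation}
F=\sqrt{U-\tau U'},\qquad
\psi=\psi_v-\int_0^\tau\frac{dF}{dw}\,\frac{dw}{\sqrt{U'(w)}}
\label{inverse}
\end{equation}
are smooth in $\tau$, and $dF/d\tau=-\tau U''/(2F)$ is positive on the closed interval. We choose any $\psi_v$ large enough that $\psi(\tau_0)>0$. Equation (\ref{inverse}) defines a smooth function $F(\psi)$ with
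\begin{equation}
F_\psi=-\sqrt{U'},\qquad F_{\psi\psi}=\frac{U''}{2\,dF/d\tau}=-\frac F\tau .
\end{equation}
Thus (\ref{valley}) holds and $F^2+\tau F_\psi^2=U$. By (\ref{hyp}), both (\ref{Mpsi}) and (\ref{Mchi}) are positive for $\tau>0$. At $\tau=0$ both equal $2U'(0)>0$, and $S=f=0$, which is a supersymmetric vacuum.

It remains to make $f$ holomorphic. Extend $F$ smoothly to a slightly larger interval of positive $\psi$, on which $X^m$ is a regular coordinate for any $m\ge1$. By the Weierstrass theorem, $e^{-X}F$ can be approximated there by a real polynomial in $X^m$, uniformly together with any finite number of derivatives. The following properties involve at most three derivatives and hold on a compact interval: $F$ has a simple zero, $F_{\psi\psi}\ne0$, the function (\ref{valley}) has a nonzero derivative, and the last expressions in (\ref{Mpsi}) and (\ref{Mchi}) are positive. They therefore persist in a good enough approximation, and by the inverse function theorem the resulting $U$ is close to the given one.

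We have shown that \emph{every $U$ satisfying (\ref{hyp}) is reproduced, to any accuracy in any finite number of derivatives, by a polynomial in $(\Psibar\Psi)^m$. Its valley is strictly stable, breaks the gauge symmetry everywhere, and ends in a supersymmetric vacuum.} The fields and symmetries are exactly those of (\ref{mono}).

\section{Running spectral index and small-scale fluctuations}

The meaning of (\ref{main}) is clearest in terms of $\omega\equiv d\ln U/d\ln\tau$, which lies between 0 and 1 by (\ref{legendre}). We have
\begin{equation}
\tau\frac{d\omega}{d\tau}=\omega(1-\omega)+\frac{\tau^2U''}{U}
\le\omega\,\frac AU\left(1-\frac UE\right)\le\omega\left(\frac{3\tau}2+\frac{\tau^2}2\right).
\end{equation}
Thus $\omega\,e^{-3\tau/2-\tau^2/4}$ can never decrease as the inflaton rolls toward the origin. Conversely, any smooth positive $\omega$ with $\omega(0)=1$ and $d\omega/d\tau<0$ gives a $U$ satisfying (\ref{hyp}). Indeed $U/\tau$ is then smooth and positive, $U''(0)=2U'(0)\omega'(0)<0$, and $-\tau U''>AB/U>AB/E$ for $\tau>0$.

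From here on we work, as in \cite{YY}, at leading order in slow roll and in $x\equiv\sigma^2$. Then $\tau\simeq x$, $g\simeq1+\sigma^4/8$, and $V$ is nearly constant. The slope of the potential is
\begin{equation}
v\equiv\frac{d\ln V}{d\sigma}=\frac{\sigma^3}{2}+\frac{2\omega}{\sigma}=\frac{\sigma^3}{2}(1+y),
\qquad y\equiv\frac{4\omega}{x^2}.
\end{equation}
At this order, \emph{stability means that $\omega$ is nonnegative and does not decrease with time.} The limiting case of constant $\omega$ is a logarithm plus $\sigma^4/8$. This is the shape found in \cite{Pan,LR}, where the logarithm is a loop effect.

Let $\ell=\ln(k/k_0)$ count the elapsed $e$-folds. The standard slow-roll formulas give the motion of the inflaton, the curvature spectrum and the tensor-to-scalar ratio:
\begin{equation}
\frac{dx}{d\ell}=-2\sigma v=-(x^2+4\omega),\qquad \CP=\frac{V}{12\pi^2v^2},\qquad r=8v^2 .
\label{sr}
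\end{equation}
The spectral index is\footnote{The first correction to $\CP$ is a factor $1-1.06(n_s-1)$ when $r$ is negligible \cite{SL}. It shifts the whole spectrum by about one $e$-fold in $k$ and leaves its shape unchanged.}
\begin{equation}
n_s-1=2\frac{dv}{d\sigma}=x\left[3-(2s-1)y\right],\qquad s\equiv1-\frac{d\ln\omega}{d\ln x},
\label{ns}
\end{equation}
and the stability condition $s\ge1$ becomes
\begin{equation}
n_s-1\le x(3-y).
\label{tilt}
\end{equation}
For one conjugate pair, Eqs.~(\ref{Mpsi}) and (\ref{Mchi}) give the masses
\begin{equation}
m_\psi^2=\frac{12H^2}{xs},\qquad m_\chi^2=\frac{12H^2}{x}\left(1-\frac1s\right),
\label{masses}
\end{equation}
where $H$ is the Hubble parameter.

The single-field treatment applies when the smallest physical waterfall mass $m_\perp$ is at least a few times $H$ \cite{YY2}. The motion of the waterfall fields then adds little to the kinetic energy. By (\ref{concave}), their relative contribution is at most $3xys\,H^2/m_\perp^2$, and $xys$ is of slow-roll order by (\ref{ns}) and (\ref{tilt}).

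For the monomial (\ref{mono}) with $mx\ll1$ one has $s=(2m-1)/(m-1)>2$. Once $\omega$ is large enough to bend the spectrum, it keeps growing faster than $1/x$ and soon ends inflation. This is the obstruction met in \cite{YY}. For a general $f$, $\omega$ may grow while the observed scales leave the horizon and stay almost constant afterwards.

Suppose then that a smooth spectrum is prescribed on a window $0\le\ell\le L$. Labeling values at $\ell=0$ by a subscript 0, define
\begin{equation}
p(\ell)=\sqrt{\frac{\CP(0)}{\CP(\ell)}},\qquad \lambda=\frac{v_0}{\sigma_0},\qquad
q(\ell)=1-\lambda\int_0^\ell p\,d\ell' .
\end{equation}
Equation (\ref{sr}) gives $v=v_0p$ and $\sigma=\sigma_0q$, so that $x(1+y)=2\lambda p/q$. The potential in the window is thus fixed by the two numbers $\lambda$ and $x_0$. The conditions $\omega_0\ge0$ and (\ref{tilt}) read
\begin{equation}
x_0\le2\lambda,\qquad n_s-1\le4x_0q^2-2\lambda p/q .
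\label{two}
\end{equation}
After the window we have $\omega\ge\omega_L$. The number $N$ of $e$-folds after $\ell=0$ therefore obeys
\begin{equation}
N-L\le\int_0^{x_L}\frac{dx}{x^2+4\omega_L}
=\int_0^1\frac{dw}{2\lambda p_L/q_L-x_0q_L^2(1-w^2)} .
\label{Nint}
\end{equation}
At fixed $\lambda$, both this bound and the second condition in (\ref{two}) are weakest for $x_0=2\lambda$. Hence \emph{the spectrum can be produced with $N$ $e$-folds only if, for some $\lambda>0$ with $q_L>0$,}
\begin{align}
n_s(\ell)-1&\le2\lambda\left(4q^2-p/q\right)\qquad(0\le\ell\le L),
\label{C1}\\
N&\le N(\lambda)\equiv L+\frac{\arctan(1/\sqrt Y)}{2\lambda q_L^2\sqrt Y},\qquad Y\equiv\frac{p_L}{q_L^3}-1 .
\label{C2}
\end{align}

\emph{These conditions are also sufficient when they hold strictly.} To see this, take $x_0$ slightly below $2\lambda$. Then $\omega$ is positive and strictly increasing in the window. Afterwards let it increase very slowly for as long as desired, and then rise to $\omega=1$ at $\tau=0$. This gives any duration between $L$ and $N(\lambda)$, up to the usual uncertainty of about one $e$-fold at the end of inflation. Equation (\ref{inverse}) supplies the superpotential, and its overall scale fixes the amplitude of $\CP$.

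The denominator in (\ref{Nint}) with $x_0=2\lambda$ increases with $\lambda$, so $N(\lambda)$ decreases. The longest possible inflation is therefore obtained from the smallest $\lambda$ allowed by (\ref{C1}). In the extreme configuration one of the masses (\ref{masses}) tends to zero. For $|n_s-1|$ of order $x$, however, both are kept at a few times $H$ by taking $y_0$, and later $s-1$, of order $x$. This affects the limits only at the next order.

We first apply the criterion to the spectrum considered in \cite{YY},
\begin{equation}
n_s-1=0.13-0.055\,\ell,\qquad p=\exp\left(-0.065\,\ell+0.01375\,\ell^2\right).
\end{equation}
At $\ell=0$, Eq.~(\ref{C1}) requires $\lambda\ge0.13/6$. This smallest value is allowed on any window with $L\le6$. Indeed, for $\ell\le2.4$ we have $p\le1$ and $q\ge1-\lambda\ell$, so the right side of (\ref{C1}) is at least $6\lambda-19\lambda^2\ell\simeq0.13-0.009\,\ell$. For larger $\ell$ the left side is negative and the right side positive. Evaluating $\int p\,d\ell$ by Simpson's rule with unit step, we obtain
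\begin{equation}
\begin{array}{c|c|c|c|c|c|c}
\ L\ &\ k_{\max}\ [\Mpc^{-1}]\ &p_L&\ \int_0^Lp\,d\ell\ &q_L&Y&\ N_{\max}\ \\ \hline
4&0.11&\ 0.961\ &3.780&\ 0.918\ &\ 0.242\ &66\\
6&0.81&1.111&5.830&0.874&0.665&39
\end{array}
\end{equation}
Here $x_0\simeq0.043$, so corrections of up to about ten percent are expected.

A single stage can thus follow the full WMAP running from $n_s=1.13$ at $k_0$ to $n_s=0.91$ at $0.11\,\Mpc^{-1}$ and still last long enough, with no second inflaton. There is room for heavy waterfall fields. For instance, $x_0=0.044$ and $y_0=0.02$ give $s>1.6$ and $xs<0.8$ in this window, so both masses exceed $3H$, while (\ref{Nint}) still allows $N\simeq60$. If the same running had to continue to $0.8\,\Mpc^{-1}$, no choice of $f$ would give 50 $e$-folds.

The present central values are easier to accommodate. Taking $n_s=0.9743$ and $\alpha_s=0.0062$ at $0.05\,\Mpc^{-1}$, we have $n_s<1$ and $1\le p<1.09$ on the window $L=6$. Then $\lambda=0.015$ satisfies (\ref{C1}) strictly and gives $N(\lambda)>60$.

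We now derive two limits that assume only $n_s\le1$ in the window, that is, a nondecreasing $v$. The first concerns tensor modes. Since $p_L\ge1$ and $q_L\le1-\lambda L$, the integral (\ref{Nint}) is largest for the flat spectrum $p=1$. With $L=6$ and $p=1$, Eq.~(\ref{C2}) gives $N(\lambda)=50$ at $\lambda=0.0205$, where $q_L=0.877$ and $Y=0.483$. Therefore, if $n_s\le1$ between $0.002$ and $0.8\,\Mpc^{-1}$ and $N\ge50$,
\begin{equation}
r(k_0)=8\lambda^2x_0\le16\lambda^3\le1.4\times10^{-4}.
\label{rmax}
\end{equation}
The flat spectrum satisfies (\ref{C1}) because $4q_L^3>1$, so this limit can be approached.

The second limit concerns all scales smaller than those in the window and needs no assumption on $N$ or $r$. Let $\rho=\sigma_0/\sigma_L$. In the window $v\ge v_0\ge\sigma_0^3/2$. This gives both $\sigma_0-\sigma_L\ge L\sigma_0^3/2$ and $v_L\ge\sigma_0^3/2$, or
\begin{equation}
x_L\le\frac{2(\rho-1)}{L\rho^3},\qquad 1+y_L\ge\rho^3 .
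\end{equation}
At later times $x$ decreases and $y$ does not. If $y_L\ge3$, Eq.~(\ref{tilt}) keeps $n_s\le1$. Otherwise it gives $n_s-1\le x_L(4-\rho^3)$. In either case
\begin{equation}
n_s(\ell)-1\le\frac2L\max_{\rho\ge1}\,(\rho-1)\left(\frac4{\rho^3}-1\right)=\frac{0.53}{L}
\qquad\text{for all }\ell\ge L .
\label{ceiling}
\end{equation}
The maximum is at $\rho^4+8\rho=12$, or $\rho=1.222$. The constant is optimal: it is approached by a flat window that starts with $\omega_0\to0$ and is followed by constant $\omega$.

For $L=6$ the tilt beyond $0.8\,\Mpc^{-1}$ is at most about $0.09$. The power can then grow by no more than a factor of about $1.3$ by $k=10\,\Mpc^{-1}$, and about 2 by $10^3\,\Mpc^{-1}$. For comparison, the second stage in \cite{YY} raises the amplitude from $4.7\times10^{-5}$ to as much as $3.8\times10^{-4}$, a factor of 65 in power. The spectrum proposed for the JWST galaxies in \cite{JWST} has $n_s-1=-0.04+0.02t+0.01t^2$ with $t=\ln(k/0.05\,\Mpc^{-1})$. It is red over $L=2\sqrt5$ $e$-folds, so (\ref{ceiling}) allows a tilt of $0.12$, whereas it reaches $0.35$ at $10\,\Mpc^{-1}$. Neither enhancement can follow a red window on the same stable valley.

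\section{Polynomial smooth hybrid inflation with positive running}

The construction in Sec.~II does not bound the degree of $f$. For the present data, degree four is enough. Consider
\begin{equation}
W=\mu^2S\left[1-\Psibar\Psi-\gamma\,h\!\left(\frac{\Psibar\Psi}{M^2}\right)\right],\qquad
h(z)=\frac59z^2-\frac15z^3+\frac1{28}z^4 ,
\label{quartic}
\end{equation}
with the minimal K\"ahler potential. The term $-\Psibar\Psi$ is included for convenience, since it cancels the first-order part of $e^X$ in $F$. We shall find $X<10^{-5}$ on the whole valley, so $F=\mu^2[1-\gamma h(z)]$ to high accuracy, where $z=\psi^2/4M^2$. Define
\begin{equation}
u\equiv h'=\frac{10}9z-\frac35z^2+\frac17z^3,\qquad
Q\equiv u+2zu'=\frac{10}3z-3z^2+z^3 ,
\end{equation}
with primes now denoting $d/dz$. Then
\begin{equation}
F_\psi=-\frac{\mu^2\gamma}{M}\sqrt z\,u,\qquad
F_{\psi\psi}=-\frac{\mu^2\gamma}{2M^2}\,Q,\qquad
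F_{\psi\psi\psi}=-\frac{\mu^2\gamma}{2M^3}\sqrt z\,Q' .
\end{equation}

For $z>0$, the functions $u$, $Q$ and $Q'=\frac13+3(z-1)^2$ are positive. The valley (\ref{valley}) therefore descends monotonically to the vacuum at $\gamma h=1$, and (\ref{Mpsi}) is positive on it. Equation (\ref{Mchi}) is positive if $Q^2>zuQ'$. This holds because, with $d=z-2$,
\begin{equation}
\frac{Q^2-zuQ'}{z^2}=\left(\frac{32}{189}-\frac{2d}{15}+d^2\right)+\frac{d^2}{35}\left(32+43d+20d^2\right),
\end{equation}
and both quadratics have negative discriminant. The whole valley is stable.

During inflation $\gamma h\ll1$, and the quantities of Sec.~III are
\begin{equation}
x=\frac{x_c}{Q},\qquad y=Czu^2Q,\qquad s=\frac{Q^2}{zuQ'},\qquad
x_c\equiv\frac{2M^2}{\gamma},\qquad C\equiv\frac{8\gamma}{x_c^2}.
\end{equation}
From (\ref{sr}) we have $dQ/d\ell=x_c(1+y)$. Differentiating (\ref{ns}) and using $(zu^2)'=uQ$, we obtain
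\begin{equation}
\alpha_s=x^2(1+y)\left[ys\left(\frac{2QQ''}{Q'^2}+\frac{Q}{zQ'}-3-s\right)-3\right].
\label{alpha}
\end{equation}
For $h\propto z^2$ this reduces to $-x^2(1+y)(3+15y)$, which is negative. In the model (\ref{quartic}), $Q'$ has a small minimum at $z=1$. Just beyond it the term $2QQ''/Q'^2$ is large and the running is positive.

We choose $\gamma$ and $M$ so that the scale $k_*=0.05\,\Mpc^{-1}$ leaves the horizon at $z_*=4/3$ with $y_*=1$. At this point
\begin{equation}
Q=\frac{40}{27},\qquad Q'=\frac23,\qquad Q''=2,\qquad u=\frac{712}{945},\qquad s=\frac{875}{267},
\end{equation}
and $C=0.892$. Equations (\ref{sr}), (\ref{ns}) and (\ref{alpha}) give
\begin{equation}
n_s-1=-2.554\,x_*,\qquad \alpha_s=51.2\,x_*^2,\qquad r=8x_*^3 .
\end{equation}
For $x_*\simeq0.01$, slow roll ends when $n_s-1$ reaches $-2$, at $z\simeq3.9$. The number of remaining $e$-folds is insensitive to this end point:
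\begin{equation}
N_*\simeq\frac{27}{40x_*}\int_{4/3}^{4}\frac{Q'\,dz}{1+Czu^2Q}\simeq\frac{0.53}{x_*}.
\end{equation}
Here the integrand at $z=\frac43,\frac53,\dots,4$ equals $0.333$, $0.561$, $0.614$, $0.463$, $0.274$, $0.142$, $0.070$, $0.034$, $0.016$, and Simpson's rule gives $0.785$ for the integral. Eliminating $x_*$, we find
\begin{equation}
n_s\simeq1-\frac{1.35}{N_*},\qquad \alpha_s\simeq+\frac{14.4}{N_*^2},\qquad r\simeq\frac{1.2}{N_*^3}.
\end{equation}
For $N_*=50$, or $x_*=0.0106$, these are
\begin{equation}
n_s\simeq0.973,\qquad \alpha_s\simeq+0.006,\qquad r\simeq1\times10^{-5}.
\end{equation}
The running is not confined to the neighborhood of $k_*$. At $z=1$, about five $e$-folds earlier, Eq.~(\ref{ns}) gives $n_s=0.944$.

The normalization $\CP(k_*)=2.1\times10^{-9}$ and the values of $C$ and $x_c$ determine
\begin{equation}
\mu=1.8\times10^{15}\ {\rm GeV},\qquad M=1.1\times10^{15}\ {\rm GeV},\qquad \gamma=2.7\times10^{-5}.
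\end{equation}
The vacuum is at $z\simeq33$, or $|\Psi|\simeq6\times10^{15}$ GeV, which confirms $X<10^{-5}$.

The approximations are well satisfied. At $k_*$ we have $\sigma=0.10$, $m_\psi\simeq19H$ and $m_\chi\simeq28H$, and $\psi$ carries a fraction $3\times10^{-4}$ of the kinetic energy. The masses (\ref{masses}) generate a one-loop potential $\Delta V/V\sim\mu^4/(4\pi^2x^2)\sim10^{-10}$, up to a logarithm. This is far below $\omega\simeq3\times10^{-5}$, which sets the variation of the tree-level potential. Gauge loops correct the kinetic term of $\Psi$ at relative order $e^2/16\pi^2$. Soft supersymmetry breaking adds a term of order $m_{3/2}/\mu^2$ to $v$, which is negligible for a gravitino mass $m_{3/2}\ll10^9$ GeV.

\section{Discussion and Conclusion}

We have characterized the potentials of smooth hybrid inflation in minimal supergravity. The exact inequality (\ref{main}) is necessary for any number of waterfall fields, and in the strict form (\ref{hyp}) it is sufficient with a single conjugate pair. At leading order in slow roll it becomes the criterion (\ref{C1}), (\ref{C2}), which decides whether a given spectrum can be produced with a given amount of inflation. As a result, the running obtained in \cite{YY} can be maintained up to $k\simeq0.1\,\Mpc^{-1}$ without a second inflation. The red tilt and positive running of the present central values follow from the quartic (\ref{quartic}), with no nonminimal K\"ahler term.

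For early star formation our result is a limit rather than a new mechanism. By (\ref{ceiling}), a large enhancement on galactic scales cannot follow a red spectrum on one stable valley, however $f$ is chosen. It requires leaving the valley, for example through a second stage as in \cite{YY}, or giving up one of our assumptions. A detection of $r$ well above (\ref{rmax}) would have the same implication. The assumptions are the form (\ref{model}), vanishing $D$-terms, heavy waterfall fields, and dominance of the tree-level potential.

The coefficients in (\ref{quartic}) were chosen by hand, and higher powers of $\Psibar\Psi$ and corrections to $K$ were assumed absent. We have established local stability of the valley, but have not studied the initial conditions that lead to it or the subsequent reheating. It would be interesting to obtain such a polynomial from a grand unified model, especially if the indication of positive running becomes stronger.

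\end{document}
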